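# Joint Source-Channel Coding with Time-Varying Channel and Side Information: Two Fading Gains Are Solvable, Three Are Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Gaussian source is sent over $L$ parallel block-fading channels, or over an isotropic $L\times L$ multiple-input multiple-output (MIMO) channel, to a receiver with fading side information. Only the receiver knows the states. We ask whether the minimum expected distortion can be characterized for an arbitrary fading law. For one or two parallel channels and any law with finitely many states, linear programming determines it within a factor that does not depend on the signal-to-noise ratio (SNR). For three parallel channels, and for the isotropic $3\times3$ channel, no algorithm decides whether the distortion exponent reaches a given rational value. Consequently, no effectively given algebraic formula approximates the expected distortion within a constant factor. For the isotropic $7\times7$ channel with no side information and an SNR-independent fading law, it is undecidable whether the informed encoder bound on the exponent is tight. These results hold at every rational bandwidth ratio. The main step embeds the entropy region of arbitrarily many random variables into that of four chains of nested variables.

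**Index Terms.** Distortion exponent, entropy region, fading side information, joint decoding, joint source-channel coding, MIMO, undecidability.

## I. Introduction

A video frame or a batch of sensor readings usually has to be delivered before the channel has passed through more than a few fading states. The transmitter seldom knows these states. Nor does it know how much the receiver has learned about the source from other links or from its own measurements. The natural goal is then to minimize the mean squared error averaged over the states. Without fading, separate source and channel coding is optimal [3]. With fading, one codeword must serve every state, and the optimum is known only in special cases.

Estella Aguerri and Gündüz [1] studied this problem with one channel gain and one side information gain, building on the source coding results of [4]. They proved that uncoded transmission is optimal when the side information gain has a decreasing density. For a large range of Nakagami laws they also found the *distortion exponent*, the rate at which the expected distortion decays with the SNR.

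The exponent was studied for parallel channels in [5] and for MIMO Rayleigh fading in [6]–[8]. There the benchmark is an encoder that is told the channel state. This informed encoder bound is attained when one terminal has a single antenna, and at small and large bandwidth ratios. Fading side information was added to the MIMO model in [2]. Related work characterizes Gaussian source broadcast and multiple description problems within constant gaps [9]–[11].

These results suggest that a general solution exists at this level of precision: a layered or hybrid scheme with a matching converse, in which the fading law enters through an explicit optimization. We show that this is so for two parallel channels and fails for three.

- For $L\le2$ parallel channels and any finite-state joint law of the channel and the side information, linear programming gives the minimum expected distortion within a constant factor (Theorem 1).
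- For $L=3$, parallel or isotropic, the distortion exponent is undecidable (Theorem 2). Hence no algebraic constant-factor characterization can be given (Corollary 1).
- For $L=7$, without side information and with a fixed fading law, tightness of the informed encoder bound is undecidable (Theorem 3).

We reduce from Yashfe's theorem that membership in the closed entropy region is undecidable [12]; see also [14], [15]. That theorem concerns all subsets of an unbounded number of variables. In network coding each variable can be given its own link, and tight capacity constraints then force a prescribed entropy vector, as in the work of Chan and Grant [13]. Our receiver has far less access. In effect it sees an initial segment of the binary digits of each of three inputs and of the source. In the MIMO case the encoder does not even know the directions in which the inputs are measured.

The proof has three new ingredients. We show that four chains of nested variables encode any entropy vector (Proposition 1). We realize such chains over unknown channel directions (Lemma 7). Finally, we construct fading laws under which every code that meets a target exponent must realize the prescribed chains.

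The threshold has a precedent in linear algebra. Every admissible rank table of three flags of subspaces is realizable [16], [17], and this fails for four flags [18]. Lemma 2 below is a form of the first fact. Our bounds use superposition coding [22], Tuncel's joint decoding [21], the reduction of lossy to multilevel lossless coding [10], [11], and the digit model of Gaussian channels [23].

The fading laws in Theorems 2 and 3 are constructed for the reduction, and in Theorem 2 the channel and side information states are dependent. We do not determine the exponent of i.i.d. Rayleigh fading, and we do not rule out numerical approximation of the exponent.

Logarithms are to base 2. We write $(x)^+=\max\{x,0\}$, $[\nu]=\{1,\dots,\nu\}$ and $|\mathbf a|=\sum_ia_i$. Floors of vectors are taken entrywise. The constants in $c$ and $O(1)$ depend only on $L$, the bandwidth ratio, and the numbers of states, layers and levels involved. They may change from line to line.

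Section II gives the model and Section III the tools. Section IV derives the bounds. Sections V, VI and VII prove the three theorems, and Section VIII concludes.

## II. System Model

The source $S^n$ has i.i.d. $\mathcal N(0,1)$ entries. Fix a rational bandwidth ratio $b>0$. The encoder maps $S^n$ to $bn$ vectors $\mathbf X_\tau\in\mathbb R^L$, with $\mathrm E\|\mathbf X_\tau\|^2\le L$ on average over $\tau$. The receiver observes

$$\mathbf Y_\tau=\operatorname{diag}\big(\sqrt{H_1},\dots,\sqrt{H_L}\big)\,\mathbf V\mathbf X_\tau+\mathbf N_\tau,\qquad T^n=\sqrt\Gamma\,S^n+Z^n. \tag{1}$$

All noise entries are independent $\mathcal N(0,1)$ variables. The gains $(H_1,\dots,H_L,\Gamma)$ and the orthogonal matrix $\mathbf V$ stay constant over the block and are known only to the receiver. We consider two cases.

- In the *parallel* model, $\mathbf V=\mathbf I$. For $b=1/L$ this is the scalar channel of [1] with $L$ fading blocks per source block.
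- In the *isotropic* model, $\mathbf V$ is Haar distributed and independent of the gains. Every square channel matrix whose law is invariant under rotations of the input has this form, after a rotation at the receiver.

Let $ED^*$ be the infimum of $\frac1n\mathrm E\|S^n-\hat S^n\|^2$ over all $n$, encoders and decoders, and put $\Lambda=-\frac12\log ED^*$. Up to a constant factor due to power allocation, the informed encoder lower bound on $ED^*$ is

$$ED_{\mathrm{inf}}=\mathrm E\Big[(1+\Gamma)^{-1}\prod_{i=1}^L(1+H_i)^{-b}\Big]. \tag{2}$$

Suppose that the gains take the values $(\mathbf h_k,\gamma_k)$ with probabilities $p_k>0$, $k\in[K]$. We describe state $k$ by its *levels*

$$a_{k,i}=\frac b2\log(1+h_{k,i}),\qquad s_k=\frac12\log(1+\gamma_k),\qquad d_k=\frac12\log\frac{\max_lp_l}{p_k}. \tag{3}$$

An *instance* $\mathcal I$ is a finite list of nonnegative triples $(\mathbf a_k,s_k,d_k)$ with $\min_kd_k=0$. It determines a fading law through (3). Let $\lambda\mathcal I$ be the instance with all levels multiplied by $\lambda$. The distortion exponent of $\mathcal I$ is

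$$\Delta^*(\mathcal I)=\liminf_{\lambda\to\infty}\frac{\Lambda(\lambda\mathcal I)}{\lambda}. \tag{4}$$

With $\rho=2^{2\lambda}$, this is $\liminf(-\log ED^*/\log\rho)$ when $1+h_{k,i}=\rho^{a_{k,i}/b}$, $1+\gamma_k=\rho^{s_k}$ and $p_k\propto\rho^{-d_k}$. Laws that do not depend on the SNR are treated in Section VII.

## III. Preliminary Results

### A. Background: The Entropy Region

A function $g$ on the subsets of $[\nu]$ is *almost entropic* if it is a limit of functions $B\mapsto H(Z_i:i\in B)$ of finite random variables. Such functions form a closed convex cone [24]. The cone is therefore closed under conditioning. By truncation, it contains the entropy functions of countable variables with finite entropy.

We call the elements of an almost entropic function a *system* of variables and use the usual notation $H$ and $I$ for them. "$A$ determines $B$" means $H(B|A)=0$. All Shannon inequalities hold in a system.

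**Fact 1** (Yashfe [12, Theorem 1]). *No algorithm takes $\nu$ and an integer-valued function $g$ on the subsets of $[\nu]$ and decides whether $g$ is almost entropic.*

We also need the following known consequence of the Ahlswede–Körner lemma.

**Lemma 1** ([19]). *Let $E_1,E_2,E_3$ be tuples in a system, any two of which are conditionally independent given the third. Then the system can be extended by a variable $M$ with $H(M|E_1)=H(M|E_2)=0$ and $H(M)=I(E_1;E_2)$.*

*Proof.* The Ahlswede–Körner lemma ([19, Lemma 5], [20, Lemma 2]) states the following. For $m$ i.i.d. copies of finite variables $(E_1,E_2,E_3)$, there is a function $M$ of $(E_1^m,E_2^m)$ with $H(E_B^m|M)=mH(E_B|E_3)+o(m)$ for every nonempty $B\subseteq\{1,2\}$.

Apply it along a sequence that approximates the system, normalize, and pass to a convergent subsequence. In the limit $M$ is determined by $(E_1,E_2)$, and $H(E_B|M)=H(E_B|E_3)$. For $i=1,2$ this gives

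$$H(M)=I(E_1,E_2;E_3)=I(E_i;E_3)=I(E_i;M),$$

so $E_i$ determines $M$. Finally, $I(E_1;E_3)=I(E_1;E_2,E_3)=I(E_1;E_2)$. ∎

### B. Chains of Nested Variables

A *chain* is a finite sequence of variables that starts with a constant and in which each variable determines the earlier ones. The *profile* of a system of chains $(C_{i,x})_{x\ge0}$, $i\in[m]$, is

$$G(\mathbf x)=H(C_{1,x_1},\dots,C_{m,x_m}).$$

A profile vanishes at $\mathbf 0$, is nondecreasing, and is submodular:

$$G(\mathbf x)+G(\mathbf y)\ge G(\mathbf x\vee\mathbf y)+G(\mathbf x\wedge\mathbf y). \tag{5}$$

Here $\vee$ and $\wedge$ are the entrywise maximum and minimum. For three chains there are no other constraints.

**Lemma 2** (cf. [16], [17]). *For $m\le3$, every nondecreasing submodular function on a product of $m$ finite ordered sets that vanishes at $\mathbf 0$ is a profile.*

*Proof.* See Appendix A. ∎

Four chains already contain the whole entropy region. The linear term in part (b) below will absorb the cost of not knowing the channel directions.

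**Proposition 1.** *Let $g$ be a nonnegative integer function on the subsets of $[\nu]$, with $g(\emptyset)=0$. One can compute integers $N>\nu$ and $\theta\ge1$, and an integer function $G$ on $\{0,\dots,N\}^4$ with $G(0,0,0,j)=\theta\min\{j,\nu\}$, such that:*

*(a) if $g$ is almost entropic, then $G$ is a profile;*

*(b) if $G+\phi$ is a profile for some linear function $\phi$ of $(x_1,x_2,x_3)$, then $g$ is almost entropic.*

*Proof.* See Appendix B. ∎

### C. Noise and Quantization

**Lemma 3.** *(a) If $X,\hat X\in\mathbb R^m$ and $\mathrm E\|X-\hat X\|^2\le m\sigma^2$, then $H(\lfloor X\rfloor\,|\,\hat X)\le m(3+\log(1+\sigma))$.*

*(b) Let $X_i\in\mathbb R^m$ with $\mathrm E\|X_i\|^2\le m$, and let $Y_i=\sqrt{h_i}X_i+Z_i$. The $Z_i$ are independent standard Gaussian vectors, independent of the inputs and of a further variable $U$. For $q_i\ge0$ put $\bar X_i=\lfloor2^{q_i}X_i\rfloor$. Then*

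$$\big|I\big((X_i)_i;(Y_i)_i\,|\,U\big)-H\big((\bar X_i)_i\,|\,U\big)\big|\le m\sum_i\Big(4+\big|q_i-\tfrac12\log(1+h_i)\big|\Big).$$

*Proof.* (a) The integer vector $\lfloor X\rfloor-\lfloor\hat X\rfloor$ has mean square at most $(1+\sigma)^2$ per entry. Its entropy is thus at most $\frac m2\log\big(2\pi e((1+\sigma)^2+\frac1{12})\big)$.

(b) The difference equals $I(X;Y|\bar X,U)-H(\bar X|Y,U)$, and both terms are nonnegative. Given $\bar X_i$, each entry of $X_i$ lies in a known interval of length $2^{-q_i}$. So the first term is at most $\frac m2\sum_i\log(1+h_i4^{-q_i})$. A linear estimate of $X_i$ from $Y_i$ has mean squared error at most $1/(1+h_i)$ per entry, so part (a) bounds the second term. ∎

## IV. Upper and Lower Bounds

### A. An Entropic Lower Bound

A *demand* is a nonnegative triple $(\mathbf a,s,t)$ with $t\ge s$. It asks that a receiver with channel levels $\mathbf a$, which knows $s$ binary digits of each source sample, should learn $t$ of them.

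Given a finite list $\mathcal D$ of demands, let $\mathcal A_i$ consist of $0$ and all values of $a_i$ in the list. Let $\mathcal R$ consist of $0$ and all values of $s$ and $t$. We call $\mathcal D$ *$\eta$-feasible* if there is a system of $L+1$ chains, $(X_{i,a})_{a\in\mathcal A_i}$ for $i\in[L]$ and $(W_r)_{r\in\mathcal R}$, such that

$$H(X_{i,a}|X_{i,a'})\le a-a'+\eta\quad\text{for }a'<a, \tag{6}$$

$$|H(W_r)-r|\le\eta, \tag{7}$$

$$H(W_t|X_{\mathbf a},W_s)\le\eta\quad\text{for }(\mathbf a,s,t)\in\mathcal D. \tag{8}$$

Here $X_{\mathbf a}=(X_{1,a_1},\dots,X_{L,a_L})$. *Feasible* means $0$-feasible.

**Lemma 4.** *Consider either model, and let $\eta\ge0$. Suppose that one code has the following property. For each demand in $\mathcal D$ with $t>s$, its distortion is at most $2^{-2(t-\eta)}$ in some state with $h_i\le2^{2a_i/b}$ and $\gamma\le2^{2s}$. Then $\mathcal D$ is $c(1+\eta)$-feasible.*

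*If such codes exist for $\lambda\mathcal D$ with $\eta=o(\lambda)$ along a sequence $\lambda\to\infty$, then $\mathcal D$ is feasible.*

*Proof.* Let $\tilde X_i\in\mathbb R^{bn}$ collect the $i$th entries of the vectors $\mathbf V\mathbf X_\tau$. Put

$$X_{i,a}=\lfloor2^{\lceil a/b\rceil}\tilde X_i\rfloor,\qquad W_r=\lfloor2^{\lceil r\rceil}S^n\rfloor.$$

Condition all entropies on $\mathbf V$ and divide them by $n$. Counting digits gives (6) with slack $O(1)$. We have $H(\lfloor2^qS\rfloor)=q+O(1)$ for $q\ge0$, which gives (7).

For (8), let $(\mathbf Y,T^n)$ be the observations in the relevant state. Then

$$H(W_t|X_{\mathbf a},W_s)\le H(W_t|\mathbf Y,T^n)+I(W_t;\mathbf Y,T^n|X_{\mathbf a},W_s).$$

After normalization, the first term is at most $\eta+O(1)$ by Lemma 3(a). Given $(X_{\mathbf a},W_s)$, the unknown part of each received signal sample has magnitude at most 1. The second term is therefore at most $(bL+1)/2$.

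The variables with index 0 have normalized entropy $O(1)$, by Lemma 3(a) and the power constraint. Replacing them by constants proves the first claim.

For the second claim, divide the resulting systems by $\lambda$. They stay in the closed cone and are bounded by (6) and (7). Any limit point satisfies (6)–(8) with $\eta=0$. ∎

### B. Layered Joint Decoding (LJD)

The scheme assigns successive groups of source digits to the layers of a superposition code. The receiver decodes each layer from the channel output and the side information together.

For a block $\mathbf X$ of channel inputs, let $\mathbf Y_k$ be the output of (1) in state $k$ when $\mathbf V$ is replaced by a matrix $\mathbf Q$. Either $\mathbf Q=\mathbf I$, or $\mathbf Q$ is Haar distributed and independent of everything else.

**Lemma 5.** *Let $0=r_0<r_1<\dots<r_J$ and $\eta\ge0$. Let $\mathbf X$ be a random block of $bn_0$ inputs with average power below $L$. Let $U_0,\dots,U_J$ be auxiliary variables, where $U_0$ is constant and $U_j$ determines $U_{j-1}$. For each state $k$, choose $t_k\ge s_k$ among the $r_j$, and suppose that*

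$$\frac1{n_0}I(U_j;\mathbf Y_k|U_{j-1},\mathbf Q)\ge r_j-\max\{r_{j-1},s_k\}-\eta\quad\text{whenever }s_k<r_j\le t_k. \tag{9}$$

*Then one code has distortion at most $2^{-2(t_k-c(1+\eta))}$ in every state $k$. If $\mathbf Q=\mathbf I$ this holds in the parallel model. If $\mathbf Q$ is Haar distributed it holds in both models.*

*Proof.* See Appendix C. ∎

We evaluate (9) through the identity

$$I(U_j;\mathbf Y_k|U_{j-1},\mathbf Q)=I(\mathbf X;\mathbf Y_k|U_{j-1},\mathbf Q)-I(\mathbf X;\mathbf Y_k|U_j,\mathbf Q). \tag{10}$$

### C. Inputs for Parallel Channels

**Lemma 6.** *Let $\beta\le b$ be a positive rational. Consider a system of chains $(X_{i,a})$ that satisfy (6), together with a further chain $(W_r)$. For all large $n$ with $\beta n$ an integer, there are random vectors $\tilde X_i\in[0,1)^{\beta n}$ and a chain of finite variables $\tilde W_r$ with the following property. The joint entropies of the variables $\lfloor2^{\lceil a/\beta\rceil}\tilde X_i\rfloor$ and $\tilde W_r$, divided by $n$, are within $c(1+\eta)$ of those of the system.*

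*Proof.* Choose finite variables whose joint entropies are within 1 of those of the system. Make the first variable of each chain constant, and adjoin to every variable its predecessors. Take $n$ i.i.d. copies and let $\tilde W_r=W_r^n$.

Let $a'<a$ be consecutive levels. By the Slepian–Wolf theorem, $X_{i,a}^n$ has a hash of at most $n(a-a'+\eta+3)$ bits from which, given $X_{i,a'}^n$, it can be recovered with vanishing error probability. By Fano's inequality, replacing each variable by the hashes up to its level changes every joint entropy by $o(n)$.

Truncate each hash, or pad it with zeros, to $\beta n(\lceil a/\beta\rceil-\lceil a'/\beta\rceil)$ bits. This deletes at most $n(\eta+3+\beta)$ bits per hash. Use the resulting bits as the binary digits of $\tilde X_i$ in positions $\lceil a'/\beta\rceil+1,\dots,\lceil a/\beta\rceil$. ∎

### D. Inputs for Unknown Channel Directions

The encoder can address the $i$th strongest mode of a MIMO channel without knowing its direction. It sends Gaussian signals on $i-1$ antennas and the data on one more.

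**Lemma 7.** *Let $e\in\{0,1\}$ and $L'+e\le L$, and let $\mathbf Q$ be Haar distributed. Consider a system of chains $(X_{i,a})_{a\in\mathcal A_i}$, $i\in[L']$, and $(W_r)$, in which $H(X_{i,a}|X_{i,a'})\le(a-a')/L'$ for $a'<a$.*

*There are $n_0$, a block $\mathbf X'$ of $bn_0$ inputs with power at most 1 per antenna, and a chain $\tilde W_r$ with the following property. Suppose the channel levels are within $O(1)$ of $\alpha_1\ge\dots\ge\alpha_L\ge0$, where $\alpha_{i+e}\in\mathcal A_i$. Then the output $\mathbf Y$ for the input $\mathbf X'$ satisfies*

$$\frac1{n_0}I(\mathbf X';\mathbf Y|\tilde W_r,\mathbf Q)=H\big((X_{i,\alpha_{i+e}})_{i\in[L']}\,\big|\,W_r\big)+\frac1{L'}\sum_{i=1}^{L'}\sum_{l<i+e}\alpha_l+O(1). \tag{11}$$

*Proof.* Apply Lemma 6 with $\beta=b/L'$ and with all levels divided by $L'$. Split the block into $L'$ equal slots. In slot $i$, antenna $i+e$ sends $\tilde X_i$. The antennas with smaller indices send independent standard Gaussian symbols, and the others are silent.

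Let $\mathbf Q_m$ consist of the first $m$ columns of $\mathbf Q$, and put

$$\psi_m=\tfrac12\log\det\big(\mathbf Q_m^{\mathsf T}\operatorname{diag}(1+h_1,\dots,1+h_L)\,\mathbf Q_m\big),\qquad\psi_0=0.$$

By the Cauchy–Binet formula, the determinant is a convex combination of products of $m$ distinct factors $1+h_l$. The weights are the squared $m\times m$ minors of $\mathbf Q_m$. If $\mu_m$ is the minor on the first $m$ rows, it follows that

$$\log|\mu_m|-O(1)\le\psi_m-(\alpha_1+\dots+\alpha_m)/b\le O(1). \tag{12}$$

The variable $\log|\mu_m|$ is integrable. Indeed, $\mu_m^2$ has the law of $(\det\mathbf B_0)^2/\det(\mathbf B^{\mathsf T}\mathbf B)$, where $\mathbf B$ is an $L\times m$ Gaussian matrix and $\mathbf B_0$ is its top square block. The numerator and the denominator are each distributed as a product of chi-square variables.

Now write

$$I(\mathbf X';\mathbf Y|\tilde W_r,\mathbf Q)=I\big((\tilde X_i)_i;\mathbf Y\,\big|\,\tilde W_r,\mathbf Q\big)+I\big(\mathbf X';\mathbf Y\,\big|\,(\tilde X_i)_i,\mathbf Q\big).$$

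The second term equals $(bn_0/L')\sum_i\mathrm E\,\psi_{i+e-1}$. By (12), it gives the double sum in (11).

In the first term the Gaussian symbols act as noise. Given $\mathbf Q$, slot $i$ is then equivalent to a scalar Gaussian channel for $\tilde X_i$, with

$$\tfrac12\log(1+\mathrm{SNR})=\psi_{i+e}-\psi_{i+e-1}.$$

The noises of different slots are independent. Apply Lemma 3(b) with $q_i=\lceil\alpha_{i+e}/b\rceil$ and average over $\mathbf Q$, using (12). This gives the entropy term in (11). ∎

## V. Optimality of Layered Joint Decoding

For an instance $\mathcal I$ and $\delta\ge0$, let $\mathcal D(\delta)$ be the list of demands

$$\big(\mathbf a_k,\ s_k,\ t_k=\max\{s_k,\delta-d_k\}\big),\qquad k\in[K].$$

Let $\delta^*$ be the supremum of the $\delta$ for which $\mathcal D(\delta)$ is feasible.

We have $2^{-2d_k}/K\le p_k\le2^{-2d_k}$. A code with expected distortion at most $2ED^*$ therefore has distortion at most $2K\,2^{-2(\Lambda-d_k)}$ in state $k$. In both models, Lemma 4 gives

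$$\Lambda\ge\delta\ \Longrightarrow\ \mathcal D(\delta)\text{ is }c\text{-feasible},\qquad\quad\Delta^*(\mathcal I)\ge\delta\ \Longrightarrow\ \mathcal D(\delta)\text{ is feasible}. \tag{13}$$

**Theorem 1.** *In the parallel model with $K$ states,*

$$C^{-1}\,2^{-2\delta^*}\le ED^*\le C\,2^{-2\delta^*},$$

*where $C$ depends only on $K$, $L$ and $b$. The upper bound is achieved by LJD, and $\Delta^*(\mathcal I)=\delta^*$. If $L\le2$, then $\delta^*$ is the largest of the values of at most $K^2+1$ linear programs, each of size polynomial in $K$.*

*Proof.* Suppose that $\mathcal D(\delta)$ is $\eta$-feasible, and list $\mathcal R$ as $r_0<\dots<r_J$. Take the inputs of Lemma 6 with $\beta=b$, and let $U_j=\tilde W_{r_j}$. By (10) and Lemma 3(b), the left side of (9) is within $c(1+\eta)$ of $I(W_{r_j};X_{\mathbf a_k}|W_{r_{j-1}})$. If $s_k<r_j\le t_k$, this is at least $r_j-r_{j-1}-3\eta$, by (7) and (8). Lemma 5 now shows that

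$$\mathcal D(\delta)\text{ is }\eta\text{-feasible}\ \Longrightarrow\ \Lambda\ge\delta-c(1+\eta). \tag{14}$$

In particular, $\Lambda\ge\delta^*-c$.

For the other direction we must remove the slack in (13). The list $\mathcal D(\Lambda)$ is $c_1$-feasible for some constant $c_1$, so $\lambda\mathcal D(\Lambda)$ is $\lambda c_1$-feasible. By (14) there is a constant $c_2$ with $\Lambda(\lambda\mathcal I)\ge\lambda(\Lambda-c_2)$ for all $\lambda\ge1$. By (13), $\mathcal D((\Lambda-c_2)^+)$ is feasible. Hence $|\Lambda-\delta^*|\le c$. Since $\delta^*$ scales linearly with the instance, $\Delta^*(\mathcal I)=\delta^*$.

If $L\le2$, there are at most three chains. By Lemma 2, feasibility asks only for a normalized nondecreasing submodular function that satisfies (6)–(8). The order of the points $s_k$ and $t_k$ changes only when $\delta=d_k+s_l$ for some $k$ and $l$. Between two such values, all constraints are linear in $\delta$ and in the $O(K^3)$ values of the profile. ∎

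## VI. Finite-State Fading with Three Gains

This section and the next start from the same data. Let $g$ be an input to the problem of Fact 1, and let $G$, $N$ and $\theta$ be as in Proposition 1. We may assume that $g\ge0$, that $g(\emptyset)=0$, and that $G$ is nondecreasing and submodular. These conditions can be checked, and $g$ is not almost entropic if one of them fails. Put $\omega=4\max G$.

**Theorem 2.** *Fix $L=3$, a rational $b>0$, and either the parallel or the isotropic model. No algorithm takes a rational instance $\mathcal I$ and a rational number $\delta$ and decides whether $\Delta^*(\mathcal I)\ge\delta$.*

*Proof.* We construct $\mathcal I$ and $\delta$ so that $\Delta^*(\mathcal I)\ge\delta$ if and only if $g$ is almost entropic. Each channel state is paired with several side information states, whose demands together exhaust its capacity.

*The instance.* For $\mathbf x\in\{0,\dots,N\}^3$ define

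$$a_i(\mathbf x)=\omega\big(x_i+(3-i)N\big),\qquad\phi(\mathbf x)=\frac{2a_1(\mathbf x)+a_2(\mathbf x)}3.$$

Note that $a_1\ge a_2\ge a_3$. Put

$$f_{-1}(\mathbf x)=|\mathbf a(\mathbf x)|,\qquad f_j(\mathbf x)=G(\mathbf x,j)-j\theta+\phi(\mathbf x)\ \ (0\le j\le\nu),\qquad f_{\nu+1}(\mathbf x)=0,$$

and let $\iota_j=f_{j-1}-f_j$ for $0\le j\le\nu+1$. With $R=6N\omega=\max_{\mathbf x}|\mathbf a(\mathbf x)|$, set

$$r_{-1}=0,\qquad r_j=R+j\theta\ \ (0\le j\le\nu),\qquad r_{\nu+1}=\delta=2R+\nu\theta.$$

We have $0\le\iota_j\le r_j-r_{j-1}$ for every $j$. For $1\le j\le\nu$ this follows from the submodularity and monotonicity of $G$. For $j=0$ and $j=\nu+1$ it follows from $0\le f_\nu\le f_0\le|\mathbf a|\le R$, where $|\mathbf a|-f_0\ge a_1/3-\max G\ge0$.

The instance has one state for each pair $(\mathbf x,j)$ with $0\le j\le\nu+1$:

$$\mathbf a=\mathbf a(\mathbf x),\qquad s=r_j-\iota_j(\mathbf x),\qquad d=\delta-r_j. \tag{15}$$

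The corresponding demand in $\mathcal D(\delta)$ has $t=r_j$, and $r_{j-1}\le s\le r_j$.

*Converse.* Suppose that $\Delta^*(\mathcal I)\ge\delta$. By (13), some system satisfies (6)–(8) with $\eta=0$. For the state (15),

$$I(W_{r_j};X_{\mathbf a}|W_{r_{j-1}})\ge I(W_{r_j};X_{\mathbf a}|W_s)=r_j-s=\iota_j(\mathbf x).$$

Summing over $j$ gives $I(W_\delta;X_{\mathbf a})\ge|\mathbf a|$. But $H(X_{\mathbf a})\le|\mathbf a|$ by (6). All these inequalities are therefore equalities, and $H(X_{\mathbf a(\mathbf x)}|W_{r_j})=f_j(\mathbf x)$. For $0\le j\le\nu$ we obtain

$$H\big(X_{\mathbf a(\mathbf x)},W_{r_j}\,\big|\,X_{\mathbf a(\mathbf 0)},W_{r_0}\big)=G(\mathbf x,j)+\phi(\mathbf x)-\phi(\mathbf 0).$$

The function $G$ is constant in its last argument from $\nu$ on. So $G+\phi-\phi(\mathbf 0)$ is a profile, and $g$ is almost entropic by Proposition 1(b).

*Achievability.* Suppose that $g$ is almost entropic. Then $\lambda G$ is a profile for every $\lambda>0$. Assign the level $\lambda a_i(\mathbf x)$ to variable $x_i$ of chain $i$, for $i\le3$. By the choice of $\omega$, Lemma 7 applies with $L'=3$ and $e=0$, with the fourth chain in the role of $W$. It provides $\mathbf X'$ and $\tilde W_0,\dots,\tilde W_\nu$.

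Let $\mathbf X_0$ be an independent block of standard Gaussian symbols, and send $\mathbf X=\frac12(\mathbf X_0+\mathbf X')$. Take $U_{-1}$ constant and

$$U_j=(\mathbf X_0,\tilde W_j)\ \ (0\le j\le\nu),\qquad U_{\nu+1}=(U_\nu,\mathbf X').$$

In a state with channel levels $\lambda\mathbf a(\mathbf x)$, we claim that

$$\frac1{n_0}I(\mathbf X;\mathbf Y|U_j,\mathbf Q)=\lambda f_j(\mathbf x)+O(1),\qquad-1\le j\le\nu+1.$$

For $0\le j\le\nu$ this is (11). For $j=\nu+1$ both sides vanish. For $j=-1$, the mutual information lies between $I(\mathbf X;\mathbf Y|\mathbf X',\mathbf Q)$ and the capacity of the block, and both equal $n_0(\lambda|\mathbf a|+O(1))$.

By (10), layer $j$ carries $\lambda\iota_j(\mathbf x)+O(1)$ bits per source sample. This is condition (9) for the state $(\mathbf x,j)$ of $\lambda\mathcal I$, with breakpoints $\lambda r_j$ and $\eta=O(1)$. By Lemma 5, that state has distortion $O(2^{-2\lambda r_j})$. Its probability is at most $2^{-2\lambda(\delta-r_j)}$. Hence $\Lambda(\lambda\mathcal I)\ge\lambda\delta-O(1)$.

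The theorem now follows from Fact 1. ∎

Theorem 2 has a consequence at finite SNR. By an *algebraic formula* we mean a positive function of $(\mathbf h_k,\gamma_k,p_k)_{k\in[K]}$ whose graph is defined by polynomial inequalities over $\mathbb Q$, logical connectives, and quantifiers over real variables. This allows any optimization of algebraic expressions over finitely many powers, covariance matrices and quantizer variances. For $L\le2$, the quantity $2^{-2\delta^*}$ in Theorem 1 is such a formula.

**Corollary 1.** *For $L=3$ and either model, no algorithm takes $K$ and returns an algebraic formula that is within a factor of $ED^*$ depending only on $K$, for all laws with $K$ states.*

*Proof.* Evaluate such a formula on $\lambda\mathcal I$, where $\mathcal I$ is rational. The result is a positive semialgebraic function $\Psi$ of $\rho=2^{2\lambda}$. It is therefore asymptotic to a constant times $\rho^{-q}$ for some $q$ [26], and $q=\Delta^*(\mathcal I)$. Thus $\Delta^*(\mathcal I)\ge\delta$ if and only if $\rho^\delta\Psi(\rho)$ is bounded for large $\rho$. This is a first-order statement about the real numbers, which Tarski's algorithm decides [26]. That contradicts Theorem 2. ∎

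**Remark 1.** With four parallel channels, Theorem 2 and Corollary 1 hold without side information. Replace each demand $(\mathbf a,s,t)$ by the two demands $((\mathbf a,s),0,t)$ and $((\mathbf 0,s),0,s)$, and give their states $d=\delta-t$ and $d=\delta-s$. The second demand forces $X_{4,s}$ and $W_s$ to determine each other. Conversely, we may always choose $X_{4,s}=W_s$. Feasibility is thus unchanged. By (13) and (14), it is equivalent to $\Delta^*\ge\delta$.

## VII. High SNR Analysis for a Fixed Fading Law

We now turn to the setting of [5]–[8]. There is no side information, and $H_i=\rho H_{0,i}$, where the law of $\mathbf H_0$ does not depend on the SNR $\rho$. Define

$$\Delta^*=\liminf_{\rho\to\infty}\frac{-\log ED^*}{\log\rho},\qquad\Delta_{\mathrm{inf}}=\liminf_{\rho\to\infty}\frac{-\log ED_{\mathrm{inf}}}{\log\rho}.$$

We always have $\Delta^*\le\Delta_{\mathrm{inf}}$.

We use discrete laws specified by finitely many pairs $(\mathbf u_k,v_k)$ with positive rational entries. The value $\mathbf H_0=(1,\dots,1)$ has weight 1. For each $k$ and each scale $\lambda\in\{1!,2!,3!,\dots\}$, the value with entries $H_{0,i}=2^{-2\lambda u_{k,i}/b}$ has weight $2^{-2\lambda v_k}$. Probabilities are proportional to the weights.

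**Theorem 3.** *Fix $L=7$, a rational $b>0$, and either the parallel or the isotropic model. No algorithm takes the pairs $(\mathbf u_k,v_k)$ and decides whether $\Delta^*=\Delta_{\mathrm{inf}}$.*

*Proof.* Four modes carry the chains. One weaker mode forces upper bounds on their profile, and one stronger mode forces lower bounds. The seventh mode ensures that the lower limit defining $\Delta^*$ is determined at the SNRs where these bounds meet.

*The law.* Multiply $G$ and $\omega$ by the rational factor that makes $A=4N\omega$ equal to $1/500$. Let $R=5A=1/100$. For $\mathbf x\in\{0,\dots,N\}^4$ put

$$\alpha_{i+1}=\omega\big(x_i+(4-i)N\big)\quad(1\le i\le4),$$

$$f(\mathbf x)=G(\mathbf x)+\frac{3\alpha_2+2\alpha_3+\alpha_4}4,\qquad y(\mathbf x)=\sum_{i=2}^5\alpha_i-f(\mathbf x).$$

Then $A\ge\alpha_2\ge\dots\ge\alpha_5$ and $y\ge\alpha_2/4-\max G\ge0$. It follows that $f$ and $y$ lie in $[0,4A]$. We define offset vectors $\boldsymbol\alpha\in[-R,R]^6$ and numbers $\varepsilon$ of three types.

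| Type | $\boldsymbol\alpha$ | $\varepsilon$ | $\sum_i\alpha_i$ |
|---|---|---|---|
| 0 | $(0,0,0,0,0,0)$ | $0$ | $0$ |
| 1, one for each $\mathbf x$ | $(A,\alpha_2,\dots,\alpha_5,-y(\mathbf x))$ | $0$ | $A+f(\mathbf x)$ |
| 2, one for each $\mathbf x$ | $(R-f(\mathbf x),\alpha_2,\dots,\alpha_5,0)$ | $R$ | $R+y(\mathbf x)$ |

Each of them gives the pair

$$\mathbf u=\big(\tfrac34-\alpha_1,\dots,\tfrac34-\alpha_6,\,1\big),\qquad v=5-\varepsilon.$$

Write $\xi=\frac b2\log\rho$. At scale $\lambda$, put $\sigma=\xi-\frac34\lambda$ and $z=(\xi-\lambda)^+$. Up to $O(1)$, a state at this scale has the levels $(\sigma+\lambda\alpha_i)^+$ for $i\le6$, and $z$ for $i=7$. We will use the inequality

$$5\lambda+6\sigma+z=6\xi+\tfrac12\lambda+(\xi-\lambda)^+\ge\tfrac{13}2\xi, \tag{16}$$

which is an equality at $\lambda=\xi$.

*The informed encoder.* Every type has $\sum_i\alpha_i\ge\varepsilon$. By (16), each state contributes $O(2^{-13\xi})$ to (2). There are $O(\log\xi)$ scales below $2\xi$, and the larger scales have total probability $O(2^{-13\xi})$. Type 0 attains the bound when $\xi$ equals a scale. So $\Delta_{\mathrm{inf}}=13b/2$ for every $g$. It remains to show that $\Delta^*\ge13b/2$ if and only if $g$ is almost entropic.

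*Converse.* Suppose that $\Delta^*\ge13b/2$, and let $\xi=\lambda=l!$ tend to infinity. Under a code with expected distortion at most $2ED^*$, each state at scale $\lambda$ has distortion at most $2^{-2\lambda(3/2+\varepsilon)+o(\lambda)}$. By Lemma 4, the demands

$$\Big(\big(\tfrac14+\alpha_1,\dots,\tfrac14+\alpha_6,0\big),\ 0,\ \tfrac32+\varepsilon\Big)$$

are feasible. In a system that satisfies them, let $W=W_{3/2}$. Let $F(\boldsymbol\alpha)=H(X_{\mathbf a}|W)$, where $\mathbf a$ is the level vector with offsets $\boldsymbol\alpha$.

For type 0, $X_{\mathbf a}$ determines $W$ and $H(X_{\mathbf a})\le\frac32=H(W)$. Hence $F(\mathbf 0)=0$. So $W$ determines $X_{6,1/4}$, and $F$ does not depend on the sixth offset, which is never positive. We omit that argument.

For type 1, $X_{\mathbf a}$ determines $W$. By (6),

$$F(A,\alpha_2,\dots,\alpha_5)=H(X_{\mathbf a})-\tfrac32\le A+f(\mathbf x).$$

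For type 2, $X_{\mathbf a}$ determines $W_{3/2+R}$. Hence $F(R-f(\mathbf x),\alpha_2,\dots,\alpha_5)\ge R$. By (6), lowering the first offset to $A$ reduces $F$ by at most $R-f(\mathbf x)-A$. This gives

$$F(A,\alpha_2,\dots,\alpha_5)\ge A+f(\mathbf x).$$

So equality holds. Condition on $W$, on $X_{1,1/4+A}$, and on chains 2 to 5 at $\mathbf x=\mathbf 0$. These four chains then have the profile $f(\mathbf x)-f(\mathbf 0)$, which is $G$ plus a linear function of $(x_1,x_2,x_3)$. Since profiles form a cone, Proposition 1(b) shows that $g$ is almost entropic.

*Achievability.* Suppose that $g$ is almost entropic. Given a large $\xi$, choose $l$ with $l!/\sqrt l\le\xi<l!\sqrt{l+1}$, and let $\lambda=l!$.

All scales above $\lambda$ exceed $\xi\sqrt{l+1}$. Their states have total probability $O(2^{-13\xi})$, and the receiver outputs zero in them. In the state $\mathbf H_0=(1,\dots,1)$ and at all scales below $\lambda$, every gain is at least $2^{2\xi'/b}$, where $\xi'=\xi-(l-1)!=\xi-o(\xi)$. The receiver can degrade each of these states to one *good state* with seven gains equal to $2^{2\xi'/b}$. It suffices to serve the good state and the states at scale $\lambda$.

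If $\sigma<\lambda R$, then $\xi<0.76\lambda$, and so $\lambda v\ge4.99\lambda>\frac{13}2\xi$. The states at scale $\lambda$ can then be ignored. Separate source and channel coding for the good state gives distortion $O(2^{-14\xi'})$, which is enough.

Now let $\sigma\ge\lambda R$. Apply Lemma 7 to the profile $\lambda G$ with $L'=4$ and $e=1$, with levels $\lambda\alpha_{i+1}$ for chain $i$ and a trivial chain $W$. Send

$$\mathbf X=\tfrac12\Big(\mathbf X_0+2^{-\sigma/b}\,\mathbf X'+2^{-(\sigma+\lambda R)/b}\,\mathbf X''\Big),$$

where $\mathbf X_0$ and $\mathbf X''$ are independent standard Gaussian blocks. Use the layers $U_1=\mathbf X_0$, $U_2=(U_1,\mathbf X')$ and $U_3=(U_2,\mathbf X'')$, with breakpoints

$$r_1=6\sigma+z,\qquad r_2=r_1+\lambda R,\qquad r_3=r_2+7(\xi'-\sigma-\lambda R).$$

Consider a state at scale $\lambda$. All its levels are at most $\sigma+\lambda R+O(1)$. The third signal therefore only multiplies the noise variances by bounded factors, and it carries $O(1)$ bits per source sample. The second signal is received at the levels $(\lambda\alpha_1,\dots,\lambda\alpha_5,0,0)$, up to $O(1)$.

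By (11), $\frac1{n_0}I(\mathbf X;\mathbf Y|U_1,\mathbf Q)$ equals $0$, $\lambda(A+f(\mathbf x))$ and $\lambda R$ for types 0, 1 and 2, up to $O(1)$. As in Theorem 2,

$$\frac1{n_0}I(\mathbf X;\mathbf Y|\mathbf Q)=6\sigma+z+\lambda\sum_i\alpha_i+O(1).$$

Now use (10) and the last column of the table. The first layer carries at least $r_1-O(1)$ in every type, and the second carries $\lambda R-O(1)$ in type 2. So (9) holds with $t=r_1+\lambda\varepsilon$. By Lemma 5 and (16), each of these states contributes $O(2^{-13\xi})$ to the expected distortion.

The good state has larger gains than all of them, so it also satisfies (9) for the first two layers. Its third layer carries $7(\xi'-\sigma-\lambda R)+O(1)$, so we may take $t=r_3$ for it. Since $\sigma-z\le\xi/4$ and $\lambda\le4\xi/3$,

$$r_3=7\xi'-(\sigma-z)-6\lambda R\ge6.67\,\xi-o(\xi).$$

Thus $ED^*=O(2^{-13\xi})$ for all large $\xi$, which gives $\Delta^*\ge13b/2$. Fact 1 completes the proof. ∎

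## VIII. Conclusions

We have asked whether the expected distortion of a Gaussian source over a fading channel with fading side information can be characterized for every finite-state law. For parallel channels the answer changes between two and three gains. With two, layered joint decoding meets a linear programming bound within a constant factor. With three, the problem contains the entropy region of arbitrarily many variables, and the distortion exponent is undecidable. Isotropy does not remove the difficulty. With seven antennas it persists without side information and under a fixed fading law.

Exact results for larger systems must therefore use properties of the particular fading distribution. Our arguments do not cover i.i.d. Rayleigh fading, or three gains with absent or independent side information.

## Appendix A: Proof of Lemma 2

The functions in question form a rational polyhedral cone, so we may assume that $G$ is integer valued. We may also assume $m=3$. We find nested subspaces $A_x$, $B_y$ and $C_z$ of a binary vector space with $\dim(A_x+B_y+C_z)=G(x,y,z)$. The restrictions of a uniformly random linear functional to these subspaces then have profile $G$.

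Append a last index $\infty$ to each of the first two chains, and set $G=\max G$ whenever $x$ or $y$ equals $\infty$. Monotonicity and submodularity are preserved. Put $g_z(x,y)=G(x,y,z)-G(0,0,z)$. For a function $g$ of two indices and finite $x,y$, write

$$\mu_g(x,y)=g(x+1,y)+g(x,y+1)-g(x,y)-g(x+1,y+1).$$

Any two flags $(A_x)$ and $(B_y)$ that run from $0$ to the whole space have a common adapted basis. Label a basis vector by $(x,y)$ if $x$ and $y$ are the largest indices for which it lies outside $A_x$ and outside $B_y$, respectively. Then $A_x+B_y$ is spanned by the basis vectors whose labels are not $\ge(x,y)$. If $g(x,y)=\dim(A_x+B_y)$, exactly $\mu_g(x,y)$ basis vectors have the label $(x,y)$. Conversely, taking $\mu_{g_0}(x,y)\ge0$ basis vectors with each label realizes $g_0$.

We pass from $g_z$ to $g_{z+1}$ by taking quotients by one vector at a time. Let $\ell=G(0,0,z+1)-G(0,0,z)$. The difference $g_z-g_{z+1}$ is nondecreasing. It equals 0 at $(0,0)$ and $\ell$ when an index is $\infty$. Define

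$$g^{(i)}=\min\{g_z,\ g_{z+1}+\ell-i\},\qquad0\le i\le\ell.$$

These functions run from $g_z$ to $g_{z+1}$. Each is submodular, because the minimum of two submodular functions with a monotone difference is submodular [25].

The difference $g^{(i)}-g^{(i+1)}$ equals 0 on a nonempty down-set $\mathcal E$ of finite pairs, and 1 elsewhere. At each maximal point of $\mathcal E$ we have $\mu_{g^{(i)}}=\mu_{g^{(i+1)}}+1\ge1$. In a realization of $g^{(i)}$, choose one basis vector for each such point, with that point as its label. Let $v$ be their sum.

Then $v\notin A_x+B_y$ exactly when $(x,y)\in\mathcal E$. The quotient by $v$ therefore realizes $g^{(i+1)}$. Finally, let $C_z$ be the kernel of the composite quotient map that leads to $g_z$. It has dimension $G(0,0,z)$, and $\dim(A_x+B_y+C_z)=G(x,y,z)$. ∎

## Appendix B: Proof of Proposition 1

The letters used for random variables in this appendix are local to it.

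### A. The Construction

Put $\theta=1+\max g$. Let $Z_1,\dots,Z_\nu$ be arbitrarily distributed strings of $\mu\theta$ bits, for some integer $\mu$. Draw the following strings uniformly, independently of each other and of the $Z_i$:

- $J=(J_1,\dots,J_\nu)$, where each $J_i$ has $\mu\theta$ bits;
- keys $K=(K_{B,i})$ of $\mu\theta$ bits each, one for every $B\subseteq[\nu]$ and $i\in B$;
- pads $P_1,\dots,P_N$ of $\mu\nu\theta$ bits each, with $N$ defined below.

Let $M_i=Z_i\oplus J_i$. The $M_i$ are independent and uniform, and $H(M_B|J)=H(Z_B)$.

Form a word $w_1,\dots,w_N$ as follows. It starts with the letters $M_1,\dots,M_\nu$. Then, for each nonempty $B$, it has a *block* consisting of the *masked letters* $M_i\oplus K_{B,i}$, $i\in B$, followed by the letter $J$. Short letters are extended with zeros to the length of a pad. Consider the four lists

$$\begin{aligned}
&1:\quad P_1,\ P_2,\ \dots,\ P_N,\\
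&2:\quad P_N\oplus w_N,\ \dots,\ P_1\oplus w_1,\\
&3:\quad K,\ M_\nu,\ \dots,\ M_1,\\
&4:\quad M_1,\ \dots,\ M_\nu.
\end{aligned}$$

For $0\le x\le N$, let $C_{i,x}$ consist of the first $x$ entries of list $i$, or of the whole list if it is shorter.

The pair $(C_{1,x_1},C_{2,x_2})$ *exposes* the letters $w_p$ with $N-x_2<p\le x_1$. It is equivalent to these letters together with $\min\{N,x_1+x_2\}$ uniform strings of pad length that are independent of $(M,J,K)$.

Let $\mathcal S(\mathbf x)$ be the set of $i$ for which at least one of the following holds:

- the letter $M_i$ is exposed;
- $M_i$ occurs in $C_{3,x_3}$ or $C_{4,x_4}$;
- $x_3\ge1$ and a masked copy of $M_i$ is exposed.

Let $m(\mathbf x)$ be the number of exposed masked letters if $x_3=0$, and the total number of keys otherwise. Define

$$G(\mathbf x)=\nu\theta\min\{N,x_1+x_2\}+\theta\,m(\mathbf x)+\begin{cases}\nu\theta+g(\mathcal S(\mathbf x))&\text{if a letter }J\text{ is exposed},\\ \theta\,|\mathcal S(\mathbf x)|&\text{otherwise.}\end{cases} \tag{17}$$

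The profile of the four chains, divided by $\mu$, is (17) with $H(Z_B)/\mu$ in place of $g(B)$.

### B. Proof of Part (a)

Take finite variables whose entropy function is within $\epsilon<1$ of $g$. Each has entropy below $\theta$. So $\mu$ i.i.d. copies of the $i$th variable can be compressed into a string $Z_i$ of $\mu\theta$ bits with vanishing error probability. By Fano's inequality, $H(Z_B)/\mu$ is within $\epsilon+o(1)$ of $g(B)$. Hence $G$ is a limit of scaled profiles, and so is a profile.

### C. Proof of Part (b)

Now let $(C_{i,x})$ be any system with profile $G+\phi$. We recover variables that behave like the $M_i$. Write

$$U_i=C_{4,i},\qquad U=U_\nu,\qquad K=C_{3,1},\qquad V_i=C_{3,\nu-i+2}.$$

The *window* of the positions $p,\dots,q$ is the pair $(C_{1,q},C_{2,N+1-p})$. A window determines the window of every subinterval.

Each mutual information in (18)–(22) below is the difference of the two sides of (5) for some $\mathbf x$ and $\mathbf y$. It is therefore unaffected by $\phi$, and its value is read off from (17). Likewise $H(U_i)=i\theta$, because $\phi$ does not involve $x_4$.

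*Step 1: extracting the variables.* Let $E_i$ be the window of the single position $i\le\nu$. Then

$$I(U_i;V_i|E_i)=I(U_i;E_i|V_i)=I(V_i;E_i|U_i)=0, \tag{18}$$

$$I(U_i;V_i)=\theta,\qquad I(U_{i-1};V_i)=0,\qquad I(U;V_i)=(\nu-i+1)\theta. \tag{19}$$

Apply Lemma 1 once for each $i$. It adjoins a variable $M_i$ of entropy $\theta$ that is determined by $U_i$ and also by $V_i$.

By (19), $M_i$ is independent of $U_{i-1}$. Hence the $M_i$ are independent. The tuple $M_{\le i}$ has entropy $i\theta$, so it is equivalent to $U_i$. Moreover, $V_i$ determines $M_{\ge i}$, and the last identity in (19) gives $I(U;V_i|M_{\ge i})=0$.

*Step 2: identifying the masked copies.* Fix $B$ and $i\in B$. Let $F$ consist of $K$ and the window of the single position of the masked letter indexed by $(B,i)$. Then

$$I(U;F)=\theta,\qquad I(U;F|U_i)=I(U;F|V_i)=0. \tag{20}$$

Since the variables $M_1,\dots,M_\nu$ are independent,

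$$I(M_{>i};F|M_i)\le I(M_{>i};F,M_{<i}|M_i)=I(U;F|U_i)=0.$$

By Step 1 we also have

$$I(U;F|M_{\ge i})\le I(U;V_i|M_{\ge i})+I(U;F|V_i)=0.$$

The chain rule now gives $I(M_i;F)=I(U;F)=\theta$. So $F$ determines $M_i$.

*Step 3: reading $g(B)$ in its block.* Let $D_B$ be the window of all masked letters of block $B$. Let $D_B^+$ be the window of the whole block, including its last letter. Then

$$I(U;D_B,K)=|B|\theta,\qquad I(K;D_B^+|D_B,U)=0,\qquad I(U;K|D_B^+)=g(B). \tag{21}$$

By Step 2, $(D_B,K)$ determines $M_B$, which has entropy $|B|\theta$. The first identity in (21) thus gives $I(U;K|D_B,M_B)=0$. Together with the second identity, this yields

$$I(U;K|D_B^+,M_B)\le I(U,D_B^+;K|D_B,M_B)=I(U;K|D_B,M_B)+I(D_B^+;K|D_B,U)=0.$$

Since $(D_B^+,K)$ determines $M_B$, the third identity becomes

$$g(B)=I(M_B;K|D_B^+)=H(M_B|D_B^+).$$

*Step 4: passing to one conditioning variable.* Let $D$ be the window of the positions $\nu+1,\dots,N$. It determines every $D_B^+$, and

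$$I(U;D|D_B^+)=0. \tag{22}$$

Since $U$ determines $M_B$, we obtain

$$H(M_B|D)=H(M_B|D_B^+)=g(B)\quad\text{for every nonempty }B.$$

Thus $g$ is the entropy function of $M_1,\dots,M_\nu$ conditioned on $D$, and it is almost entropic. ∎

## Appendix C: Proof of Lemma 5

*Creating slack.* Let $\mathcal R$ consist of all the $r_j$ and $s_k$. Define $\pi$ on $\mathcal R$ by setting $\pi(0)=0$ and replacing each gap $\ell$ between consecutive points by $\lfloor(\ell-\eta-5)^+\rfloor$. Then

$$r-|\mathcal R|(\eta+6)\le\pi(r)\le r. \tag{23}$$

For $r'<r$ in $\mathcal R$, either $\pi(r)=\pi(r')$ or $\pi(r)-\pi(r')\le r-r'-\eta-5$.

*Encoding.* Let $n$ be a large multiple of $n_0$. The dyadic cubes in $\mathbb R^n$ of side $2^{-\pi(r_j)}$, for $j=1,\dots,J$, form the layers of a rooted tree. To each cube in layer $j$ assign $n/n_0$ symbols of $U_j$, drawn independently given the symbols of its parent. For each cube in the last layer, draw channel inputs from the law of $\mathbf X$ given $U_J$.

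The encoder sends the inputs of the cube that contains $S^n$. It sends zero if they violate the power constraint, which has vanishing probability.

If $\mathbf Q$ is Haar distributed, the encoder also multiplies each block of $bn_0$ inputs by an independent Haar matrix that is part of the random code. The products of these matrices with $\mathbf V$ are i.i.d. Haar and known to the receiver. In both cases the channel is then memoryless across blocks and is the one used in (9).

*Decoding.* In state $k$, call layer $j$ *active* if $s_k<r_j\le t_k$ and $\pi(r_j)>\pi(\max\{r_{j-1},s_k\})$. The receiver treats the active layers in increasing order. Let $\iota_j$ denote the left side of (9).

With probability tending to one, $S^n$ lies within distance $\sqrt{2n}\,2^{-s_k}$ of its linear estimate from $T^n$. By comparing volumes, this ball meets at most $(2\pi e(1+\sqrt2)^2)^{n/2}<2^{4n}$ dyadic cubes of side $2^{-\pi(s_k)}$. At the first active layer, the candidates are the subcubes of these cubes. At later active layers, they are the subcubes of the cube decoded last. By (9) and the construction of $\pi$, there are at most $2^{n(\iota_j-1)}$ candidates in both cases.

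A candidate is accepted if, for every $i<j$, the information density between its $U_j$ codeword and the output, given its $U_i$ codeword and the rotations, exceeds $n(\iota_{i+1}+\dots+\iota_j-\frac12)$. The true cube is accepted with probability tending to one, by the law of large numbers.

Consider a false candidate whose last common ancestor with the true cube lies in layer $i$. Given the codeword of that ancestor and the rotations, its codeword is independent of the output. It is therefore accepted with probability at most $2^{-n(\iota_j-1/2)}$. To bound the probability of a first error we may use the candidate lists generated by the true cubes, which do not depend on the codebook. The union bound shows that this probability vanishes.

*Reconstruction.* The last decoded cube has side $2^{-\pi(t_k)}$. The receiver outputs one of its points, projected onto the ball of radius $2\sqrt n$ about the origin. If decoding fails, it outputs zero. The error events contribute $o(1)$ to the distortion as $n\to\infty$. By (23), the distortion $D_k$ averaged over the random code is at most $2^{-2(t_k-c(1+\eta))}$ for large $n$.

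If no layer is active, then $\pi(t_k)=\pi(s_k)$. By (23), $t_k-s_k\le c(1+\eta)$, and the linear estimate from $T^n$ meets the same bound.

Finally, choose a realization of the code for which $\sum_k2^{2t_k}D_k$ does not exceed its mean. ∎
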